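\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,titlesec,hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{ex}[subsection]{Example}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
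\newcommand{\ev}{\mathsf{ev}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title{\Large\textbf{Free algebras of topologically enriched theories\\
by structural induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a symmetric monoidal category that is topological over $\Set$.
Parker proved that a \emph{$\V$-enriched multi-sorted equational theory} has an
underlying classical theory, that its free algebras lift the classical ones,
and that they admit a countable inductive description when $\V$ is cartesian
closed. We give a short proof under the same hypotheses. We construct the free
algebras first, and then read off the classical equations from them. In the
cartesian closed case we use a single \emph{induction principle}: a family of
morphisms into a free algebra is final as soon as it contains the unit and is
closed under the operations.
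\end{abstract}

\section{Introduction}

The \emph{free algebra} of a classical multi-sorted equational theory consists
of terms modulo equations, and the basic way to reason about it is
\emph{structural induction}: a subset that contains the generators and is closed
under the operations is everything. Suppose now that the carriers are objects
of a topological category $\V$ over $\Set$, such as topological spaces,
preorders or diffeological spaces, and that the operations take parameters in
objects of $\V$. One must then also determine the $\V$-structure of the free
algebra. Parker \cite{Par} does so in a main theorem with three parts. For each
$\V$-enriched multi-sorted equational theory $\calT=(\Sigma,\calE)$:
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item The equations $\calE$, which are pairs of natural transformations, can be
replaced by equations between terms, and conversely. So $\calT$ has an
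underlying classical theory $|\calT|$ \cite[4.1.17]{Par}.
\item The free $\calT$-algebra adjunction lifts that of $|\calT|$. The free
algebra carries an initial structure, which is also the least structure
compatible with the generators and operations \cite[4.3.1, 4.3.4]{Par}.
\item If the monoidal structure is cartesian and closed, then the free
$\Sigma$-algebra is the supremum of an explicit countable chain, and the free
$\calT$-algebra is its quotient \cite[3.3.4, 4.4.8, 4.4.9]{Par}.
\end{enumerate}
The purpose of this note is to prove (A), (B) and (C) more simply. Two changes
account for the simplification.

First, we reverse the order of (A) and (B). In \cite{Par}, natural
transformations are transported to $\Set$ through indiscrete algebras and
converted to terms there. The categories of enriched algebras are next shown to
be topological over the classical ones, Wyler's taut lift theorem is applied,
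and the least-structure formula is derived separately. For equations between
terms, however, all of (B) follows directly from two identities. Once free
algebras are available, one naturality square turns any equation into equations
between terms.

Second, we use structural induction for morphisms into the free algebra in
place of elements. The proof of (C) in \cite{Par} has two stages. One commutes
products with suprema of chains, by way of coproducts and regular epimorphisms,
and the other develops congruences and quotients of enriched algebras. One
application of our induction principle (Proposition \ref{induction}) replaces
both stages. From the literature we use only classical term algebras and the
elementary facts about topological categories listed in \S\ref{background}.

Several ingredients have a long history. As recorded in \cite{Par}, Porst
\cite{Porst87,Porst88} treated single-sorted theories without parameters, and
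Battenfeld \cite{Bat} treated single-sorted theories with parameters over
topological and compactly generated spaces. The initial structure in Theorem
\ref{general} is the standard one for free topological algebras, and is the one
behind Wyler's theorem \cite{Wyler}. Evaluating a natural operation at the
generators is the Yoneda argument of Lawvere \cite{Law}, which \cite{Par} uses
over $\Set$. Lemma \ref{product} is the easy half of Herrlich's criterion for
cartesian closure \cite{Her,AH}; we prove it here without assuming that constant
maps are morphisms. Describing a free object by the maps that evaluate words is
familiar for $k$-groups \cite{Ord}, and a fibrational view of structural
induction is developed in \cite{HJ}. Our contribution is the route through
Proposition \ref{induction} and the reversal of (A) and (B).

The note is organized as follows. Notation is fixed in \S\ref{background} and
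\S\ref{theories}. We prove (B) and (A) in \S\ref{general_section}, and (C) in
\S\ref{cc_section}. The two examples in \S\ref{examples} comment on the proof
and are not used in it.

\section{Background}
\label{background}

\begin{para}[\textbf{Topological categories}]
Let $|-|:\V\to\Set$ be a faithful functor. A function $|V|\to|W|$ is
\emph{admissible} if it underlies a morphism $V\to W$, which we denote by the
same letter. A \emph{structure} on a set $K$ is an object $V$ with $|V|=K$, and
$V\le V'$ means that $1_K$ is admissible from $V$ to $V'$. A structure $V$ on
$K$ is \emph{initial} for a class of functions $f_i:K\to|V_i|$ if, for all $W$,
a function $h:|W|\to|V|$ is admissible exactly when all $f_i\circ h$ are.
\emph{Final} structures for sinks $g_i:|V_i|\to K$ are defined dually. A
\emph{quotient morphism} is a surjective morphism that is final.

We assume that $\V$ is \emph{topological}: $\le$ is antisymmetric and all
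initial structures exist. Then all final structures exist \cite[21.9]{AHS}, and
$\V$ has products, lying over those of $\Set$ \cite[21.15]{AHS}. The supremum
$\bigvee_iV_i$ of structures on $K$ is the final structure for the identity
functions $|V_i|\to K$. The final structure for the empty sink is
\emph{discrete}: every function out of it is admissible. We write $D$ for the
discrete object on a singleton $\{*\}$.

We fix a set $\calS$ of \emph{sorts}, and apply these notions to $\V^\calS$ one
sort at a time. As in \cite{Par}, we also fix a symmetric monoidal structure
$(\tensor,I)$ on $\V$, not necessarily closed, such that $|-|$ is strict
symmetric monoidal to $(\Set,\times,1)$.
\end{para}

\begin{para}[\textbf{Classical free algebras}]
\label{classical}
Fix a classical finitary $\calS$-sorted signature. A \emph{syntactic equation}
$s\doteq t$ is a pair of terms of one sort in a context of distinct variables
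$v_1:S_1,\dots,v_k:S_k$. An algebra $N$ satisfies it if the term functions
$s^N,t^N:N_{S_1}\times\dots\times N_{S_k}\to N_S$ agree.

Given a set $E$ of such equations and a sorted set $K$, let $\Term(K)$ be the
algebra of terms over $K$, and let $\sim$ be the congruence generated by all
substitution instances of $E$. Put $M=\Term(K)/{\sim}$. We write
$q:\Term(K)\to M$ for the projection and $\eta:K\to M$ for its restriction to
$K$. Then $M$ satisfies $E$ and is generated by the image of $\eta$. If $N$
satisfies $E$, then for each sorted function $f:K\to N$ there is a unique
homomorphism $f^\sharp:M\to N$ with $f^\sharp\circ\eta=f$, given by evaluating
terms. See \cite[Chapter 14]{ARV}.
\end{para}

\section{Free algebras of enriched multi-sorted equational theories}

\subsection{Enriched signatures and theories}
\label{theories}

The following definitions are those of \cite{Par}. For a \emph{type}
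$\tau=((S_1,\dots,S_k),S,P)$, consisting of $k\ge0$ input sorts, an output sort
and a \emph{parameter} $P\in\V$, define $H_\tau:\V^\calS\to\V$ by
\[ H_\tau Y=P\tensor(Y_{S_1}\times\dots\times Y_{S_k}). \]
The underlying function of $H_\tau f$ is
$1\times f_{S_1}\times\dots\times f_{S_k}$.

\begin{defn}
A \textbf{$\V$-enriched $\calS$-sorted signature} is a set $\Sigma$ of symbols,
each with a type. Unless we say otherwise, $\sigma$ denotes a symbol of type
$((S_1,\dots,S_k),S,P)$, and $H_\sigma$ is the functor of this type. A
\textbf{$\Sigma$-algebra} is an object $A\in\V^\calS$ with morphisms
$\sigma^A:H_\sigma A\to A_S$ ($\sigma\in\Sigma$). Together with the morphisms
of $\V^\calS$ that commute with all $\sigma$, these form a category
$\Sigma\Alg$.

The classical signature $|\Sigma|$ has a symbol
$\sigma_p:S_1\times\dots\times S_k\to S$ for each $\sigma\in\Sigma$ and
$p\in|P|$. For a $|\Sigma|$-algebra $N$, put
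$\sigma^N(p,a_1,\dots,a_k)=\sigma_p^N(a_1,\dots,a_k)$.
\end{defn}

Thus a $\Sigma$-algebra $A$ is a $|\Sigma|$-algebra $|A|$ with a structure on
its carrier that makes each $\sigma^{|A|}$ admissible. A morphism of
$\Sigma$-algebras is an admissible homomorphism. For a set $E$ of syntactic
$|\Sigma|$-equations, we write $(\Sigma,E)\Alg$ for the full subcategory of
those $A$ for which $|A|$ satisfies $E$.

\begin{defn}
An \textbf{algebraic operation} of type $\tau$, with output sort $S$, is a
family of morphisms $\omega_A:H_\tau A\to A_S$ natural in $A\in\Sigma\Alg$. A
\textbf{$\V$-enriched $\calS$-sorted equational theory} $\calT=(\Sigma,\calE)$
consists of a signature and a set $\calE$ of pairs $\omega\doteq\nu$ of
algebraic operations of equal type. The full subcategory
$\calT\Alg\subseteq\Sigma\Alg$ consists of the $A$ with $\omega_A=\nu_A$ for
all these pairs.
\end{defn}

\subsection{Free algebras: the general case}
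\label{general_section}

Let $E$ be a set of syntactic $|\Sigma|$-equations, let $X\in\V^\calS$, and let
$M=\Term(|X|)/{\sim}$ be the classical free algebra of \ref{classical}.

\begin{defn}
A structure $B$ on $M$ is \textbf{compatible} if $\eta$ is a morphism $X\to B$
and each $\sigma^M$ is a morphism $H_\sigma B\to B_S$. Such a $B$ is an object
of $(\Sigma,E)\Alg$.
\end{defn}

\begin{theo}
\label{general}
Let $FX$ be the initial structure on $M$ for the maps $f^\sharp:M\to|A|$, where
$A\in(\Sigma,E)\Alg$ and $f:X\to A$ is a morphism of $\V^\calS$. Then $FX$ is
the least compatible structure, hence the infimum of all compatible structures,
and $\eta:X\to FX$ exhibits it as the free algebra on $X$ in $(\Sigma,E)\Alg$.
The resulting adjunction strictly lifts the classical one.
\end{theo}

\begin{proof}
For all $A$ and $f$ we have
\[ f^\sharp\circ\eta=f
\qquad\text{and}\qquad
f^\sharp_S\circ\sigma^M=\sigma^A\circ H_\sigma(f^\sharp). \]
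The right-hand sides are morphisms $X\to A$ and $H_\sigma FX\to A_S$, so $FX$
is compatible by initiality. Each $f^\sharp:FX\to A$ is an admissible
homomorphism extending $f$, and it is unique as a homomorphism. So $FX$ is
free. If $B$ is compatible, take $A=B$ and $f=\eta$. Then $f^\sharp=1_M$, so
$FX\le B$.

Finally, the unit is $\eta$, the counit is $(1_A)^\sharp$, and
$Fg=(\eta\circ g)^\sharp$ for a morphism $g$. These are the formulas that
define the classical adjunction.
\end{proof}

Since algebra morphisms are admissible homomorphisms, the source
$(f^\sharp:FX\to A)$ is also initial relative to the functor $A\mapsto|A|$ into
classical algebras. For $E=\varnothing$ we write $F^\Sigma X$ for $FX$. We now
use this case to show that Theorem \ref{general} covers every theory.

\begin{theo}
\label{syntax}
For each theory $\calT=(\Sigma,\calE)$ there is a set $E$ of syntactic
$|\Sigma|$-equations with $\calT\Alg=(\Sigma,E)\Alg$. Conversely, for each such
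set $E$ there is a theory $\calT$ over $\Sigma$ for which this equality holds.
\end{theo}

\begin{proof}
Let $\omega$ be an algebraic operation of type $((S_1,\dots,S_k),S,P)$, and let
$Y\in\V^\calS$ be discrete on the variables $v_1:S_1,\dots,v_k:S_k$. The
elements of $F^\Sigma Y$ are the terms in this context, so for $p\in|P|$ we
have a term
\[ t_{\omega,p}=\omega_{F^\Sigma Y}(p,v_1,\dots,v_k). \]
For a $\Sigma$-algebra $A$ and elements $a_j\in|A_{S_j}|$, the map
$a:v_j\mapsto a_j$ is a morphism $Y\to A$ because $Y$ is discrete. Naturality
along $a^\sharp:F^\Sigma Y\to A$ gives
\[ \omega_A(p,a_1,\dots,a_k)=a^\sharp(t_{\omega,p})
   =t_{\omega,p}^{|A|}(a_1,\dots,a_k). \]
So we may take for $E$ the equations $t_{\omega,p}\doteq t_{\nu,p}$, where
$(\omega\doteq\nu)\in\calE$ and $p$ ranges over its parameter.

Conversely, put $\bar A=A_{S_1}\times\dots\times A_{S_k}$. We claim that, for
each term $t$ of sort $S$ in the above context, $t^{|A|}$ underlies a morphism
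$\hat t_A:D\tensor\bar A\to A_S$. For $t=v_j$ use
$D\tensor\bar A\to I\tensor\bar A\cong\bar A\to A_{S_j}$. For
$t=\sigma_p(t_1,\dots,t_m)$, with $\sigma$ of parameter $P$, the map
$*\mapsto(p,*)$ is a morphism $D\to P\tensor D$, and we use
\[ D\tensor\bar A\longrightarrow(P\tensor D)\tensor\bar A
\cong P\tensor(D\tensor\bar A)
\xrightarrow{1\tensor\langle(\hat t_1)_A,\dots,(\hat t_m)_A\rangle}
H_\sigma A\xrightarrow{\sigma^A}A_S. \]
Homomorphisms preserve term functions, so $\hat t$ is natural in $A$. Now take
$\calE=\{\hat s\doteq\hat t\mid(s\doteq t)\in E\}$.
\end{proof}

The \textbf{underlying classical theory} of $\calT$ is $|\calT|=(|\Sigma|,E)$,
with $E$ as in the first half of the proof. For this $E$ we write $F^\calT X$
for $FX$. Theorems \ref{syntax} and \ref{general} now give (A) and (B).

\subsection{Free algebras: the case where $\V$ is cartesian closed}
\label{cc_section}

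In this subsection $\tensor=\times$ and $\V$ is cartesian closed. We fix
$\calT$ and $X$, and keep the notation $M$, $q$, $\eta$. The following lemma is
our only use of exponentials.

\begin{lem}
\label{product}
Let $(g_i:V_i\to V)_i$ be a jointly surjective final sink, and let
$h:|Z\times V|\to|W|$ be a function. If every $h\circ(1_Z\times g_i)$ is
admissible, then so is $h$.
\end{lem}

\begin{proof}
Elements $u$ of the exponential $[Z,W]$ correspond to morphisms $D\to[Z,W]$,
hence to morphisms $Z\times D\to W$. By faithfulness, $u$ is therefore
determined by the function $\ev(-,u)$, and we may regard $|[Z,W]|$ as a set of
functions $|Z|\to|W|$. By transposition, $h$ is admissible if and only if the
map $v\mapsto h(-,v)$ takes values in $|[Z,W]|$ and is admissible from $V$ to
$[Z,W]$. By hypothesis, both conditions hold after composing with each $g_i$.
The first then follows by joint surjectivity, and the second by finality.
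\end{proof}

\begin{prop}[\textbf{Induction principle}]
\label{induction}
For each sort $S$, let $\calG_S$ be a class of morphisms of $\V$ with codomain
$(F^\calT X)_S$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\eta_S\in\calG_S$ for all $S$;
\item $\sigma^M\circ(1_P\times g_1\times\dots\times g_k)\in\calG_S$ for all
$\sigma\in\Sigma$ and all $g_j\in\calG_{S_j}$ $(1\le j\le k)$.
\end{enumerate}
Then each sink $\calG_S$ is final.
\end{prop}

\begin{proof}
The elements of $M$ that lie in the image of some member of $\calG$ form a
subalgebra by (ii), and this subalgebra contains the generators by (i). So each
$\calG_S$ is jointly surjective. Let $B_S$ be the final structure on $M_S$ for
$\calG_S$. Then $B\le F^\calT X$, and by Theorem \ref{general} equality will
follow if $B$ is compatible.

By (i), $\eta:X\to B$ is a morphism. By (ii), all the maps
$\sigma^M\circ(1_P\times g_1\times\dots\times g_k)$ are admissible into $B_S$.
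Apply Lemma \ref{product} in each of the $k$ arguments in turn, with $Z$ the
product of the other factors. This removes $g_1,\dots,g_k$ one at a time, and
shows that $\sigma^M:P\times B_{S_1}\times\dots\times B_{S_k}\to B_S$ is a
morphism.
\end{proof}

\begin{defn}
Write $\widehat\sigma(p,t_1,\dots,t_k)=\sigma_p(t_1,\dots,t_k)$ for the
operations of $\Term(|X|)$. Define structures $\Omega^0\le\Omega^1\le\cdots$ on
$\Term(|X|)$ as follows.
\begin{enumerate}[leftmargin=*]
\item $\Omega^0$ is the final structure for the inclusion $|X|\to\Term(|X|)$.
\item $\Omega^{n+1}_S$ is the supremum of $\Omega^n_S$ and the final structure
for the maps $\widehat\sigma:|H_\sigma\Omega^n|\to\Term(|X|)_S$, where $\sigma$
ranges over the symbols with output sort $S$.
\end{enumerate}
\end{defn}

We can now prove (C).

\begin{theo}
\label{cc}
The carrier of $F^\Sigma X$ is $\bigvee_n\Omega^n$, and the homomorphism
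$q:F^\Sigma X\to F^\calT X$ is a quotient morphism in each sort. Thus
$F^\calT X=F^\Sigma X/{\sim}$, with carrier
$\bigl(\bigvee_n\Omega^n\bigr)/{\sim}$.
\end{theo}

\begin{proof}
Each $q:\Omega^n\to F^\calT X$ is a morphism. For $n=0$ this holds because $q$
restricts to $\eta$. The step from $n$ to $n+1$ holds because
$q_S\circ\widehat\sigma=\sigma^M\circ H_\sigma(q)$ is admissible on
$H_\sigma\Omega^n$.

Let $\calG_S$ consist of all composites $q_S\circ g$, where $g$ is a morphism
into some $\Omega^n_S$. It contains $\eta_S$. To check (ii), take
$q_{S_j}\circ g_j\in\calG_{S_j}$ for $1\le j\le k$. Since the chain increases,
we may assume that each $g_j$ lands in $\Omega^n_{S_j}$ for a common $n$. Then
\[ \sigma^M\circ(1_P\times q_{S_1}g_1\times\dots\times q_{S_k}g_k)
 =q_S\circ\widehat\sigma\circ(1_P\times g_1\times\dots\times g_k), \]
and $\widehat\sigma\circ(1_P\times g_1\times\dots\times g_k)$ is a morphism
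into $\Omega^{n+1}_S$.

By Proposition \ref{induction}, $\calG_S$ is final. So a function $h$ out of
$(F^\calT X)_S$ is admissible if and only if $h\circ q_S$ is admissible on
every $\Omega^n_S$, that is, on $\bigvee_n\Omega^n_S$. Hence
$q_S:\bigvee_n\Omega^n_S\to(F^\calT X)_S$ is a quotient morphism. For the
theory with no equations $q$ is the identity, so this says that
$\bigvee_n\Omega^n$ is the carrier of $F^\Sigma X$.
\end{proof}

The smallest family satisfying (i) and (ii) gives a description with no chain
at all. Its members, which we call \emph{term maps}, have as domains finite
products of parameters and objects $X_S$. Each one fills the nodes of a fixed
tree with the given parameters and generators, and takes the class of the
resulting term.

\begin{cor}
The carrier of $F^\calT X$ is the final structure on $M$ for the term maps.
\qed
\end{cor}

\section{Examples}
\label{examples}

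\begin{ex}[\textbf{The theorem forces products to preserve quotients}]
Let $\tensor=\times$, without assuming closure. Let $e:V\to W$ be a quotient
morphism and $Z$ an object. Take two sorts $a,b$, a constant $c$ of sort $a$
with parameter $V$, and a unary symbol $u:a\to b$ with parameter $Z$. Impose
$c_v\doteq c_{v'}$ whenever $e(v)=e(v')$. The initial $\Sigma$-algebra is
$(V,Z\times V)$, the initial $\calT$-algebra is $(W,Z\times W)$, and
$q=(e,1_Z\times e)$. So the conclusion of Theorem \ref{cc} implies the case of
Lemma \ref{product} in which the sink has one member. That case is well known
to fail in $\Top$, so closure cannot simply be omitted from the theorem.
\end{ex}

\begin{ex}[\textbf{Why the parameter $D$ is used}]
The converse in Theorem \ref{syntax} is proved in \cite{Par} with the parameter
$I$, using the assertion \cite[Lemma 4.1.13]{Par} that term functions are
morphisms $\bar A\to A_S$. That assertion holds when $I$ is discrete, but can
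fail otherwise. Let $\V$ be the category of sets with a binary relation, with
$\tensor=\times$. The relation on $D\times A$ is empty, so a unary symbol with
parameter $D$ may be interpreted by any function $|A|\to|A|$. Using $D$ in
place of $I$, as we did, proves the statement of \cite[Theorem 4.1.17]{Par} in
this case too.
\end{ex}

\begin{thebibliography}{AHS90}

\bibitem[AH86]{AH}
J.~Ad\'amek and H.~Herrlich, \emph{Cartesian closed categories, quasitopoi and
topological universes}, Comment. Math. Univ. Carolin. \textbf{27} (1986),
235--257.

\bibitem[AHS90]{AHS}
J.~Ad\'amek, H.~Herrlich, and G.~E. Strecker, \emph{Abstract and concrete
categories}, Wiley, 1990.

\bibitem[ARV11]{ARV}
J.~Ad\'amek, J.~Rosick\'y, and E.~M. Vitale, \emph{Algebraic theories},
Cambridge University Press, 2011.

\bibitem[Bat10]{Bat}
I.~Battenfeld, \emph{Comparing free algebras in topological and classical
domain theory}, Theoret. Comput. Sci. \textbf{411} (2010), 1900--1917.

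\bibitem[Her74]{Her}
H.~Herrlich, \emph{Cartesian closed topological categories}, Math. Colloq.
Univ. Cape Town \textbf{9} (1974), 1--16.

\bibitem[HJ98]{HJ}
C.~Hermida and B.~Jacobs, \emph{Structural induction and coinduction in a
fibrational setting}, Inform. and Comput. \textbf{145} (1998), 107--152.

\bibitem[Law63]{Law}
F.~W. Lawvere, \emph{Functorial semantics of algebraic theories}, Ph.D. thesis,
Columbia University, 1963.

\bibitem[Ord75]{Ord}
E.~T. Ordman, \emph{Free $k$-groups and free topological groups}, General
Topology Appl. \textbf{5} (1975), 205--219.

\bibitem[Par23]{Par}
J.~Parker, \emph{Free algebras of topologically enriched multi-sorted
equational theories}, arXiv:2308.04531, 2023.

\bibitem[Por87]{Porst87}
H.-E. Porst, \emph{On free topological algebras}, Cahiers Topologie G\'eom.
Diff\'erentielle Cat\'eg. \textbf{28} (1987), 235--253; erratum, \textbf{29}
(1988), 163.

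\bibitem[Por88]{Porst88}
H.-E. Porst, \emph{Free algebras over cartesian closed topological categories},
General topology and its relations to modern analysis and algebra VI (Prague,
1986), Heldermann, 1988, 437--450.

\bibitem[Wyl71]{Wyler}
O.~Wyler, \emph{On the categories of general topology and topological algebra},
Arch. Math. \textbf{22} (1971), 7--17.

\end{thebibliography}

\end{document}
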